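\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Mm}{\mathbf{M}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Stable reduction for generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
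We show that stable reduction fails for generalized pairs. There is a smooth family of stable generalized klt surfaces over a punctured curve that has no generalized log canonical closure after any base change, even if the nef part may be replaced or approximated. This answers a question of Liu and Xie in the negative. The obstruction is the monodromy of the nef part along loops of curves of degree zero. Using a Keel-type theorem for nef models, we prove that it is the only obstruction for surfaces with numerically effective nef part, and for a class of nef parts in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is $\Cc$, except when we pass to a generic fiber over $\Cc((t))$.

\emph{Generalized pairs} (\emph{g-pairs}) were introduced by Birkar and Zhang \cite{BZ16}, and their minimal model program now closely parallels that of usual pairs. Flips exist for NQC generalized log canonical (\emph{glc}) g-pairs \cite{HL21,LX23}, and the existence of minimal models for projective glc $\Qq$-g-pairs is the subject of the recent preprint \cite{OAI26}. For usual pairs, one of the main purposes of the log canonical theory is to construct log canonical closures, and thereby to prove that moduli spaces of stable pairs are proper \cite{HX13}.

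Liu and Xie proved the g-pair version of the minimal model theorem needed for this \cite[Theorem 1.3]{LX23}. They left open whether a glc structure over an open subset of the base extends to a compactification, and pointed to the nef part as the difficulty \cite[Remark 1.4]{LX23}. The closure of a nef divisor is rarely nef, but this does not settle the question. One may change the base, modify the special fiber, and add vertical divisors. One may also replace the nef part by another one with the same numerical trace, or ask only for log canonical approximations of it.

Our main theorem says that none of this is enough. Throughout, $(C,0)$ is a smooth pointed curve and $C^0:=C\setminus\{0\}$. A \emph{base change} is a non-constant morphism of smooth pointed curves $(C',0)\to(C,0)$, with $C'$ shrunk around $0$ as needed.

\begin{thm}\label{thm: main}
There is a g-pair $(X^0,B^0,\Mm^0)/C^0$ such that $X^0\to C^0$ is a smooth projective family of surfaces, $\Mm^0$ descends to a Cartier divisor $M^0$ on $X^0$, all fibers are generalized klt, $K_{X^0}+B^0+M^0$ is ample$/C^0$, and the following holds after any base change. Let $X$ be any normal variety, projective over $C$, with $X\times_CC^0=X^0$. Then:
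\begin{enumerate}
\item There is no glc g-pair $(X,B,\Mm)/C$, with real coefficients allowed, such that $\Mm_X\equiv M^0$ on the generic fiber.
\item Let $B$ be the closure of $B^0$, let $A$ be an ample$/C$ divisor, and let $L$ be an $\Rr$-Cartier $\Rr$-divisor on $X$ such that $L\equiv K_{X^0}+B^0+M^0$ on the generic fiber. Then for $0<\epsilon\ll1$ there is no $\Delta\geq0$ such that $(X,B+\Delta)$ is lc and $K_X+B+\Delta\equiv_CL+\epsilon A$.
\end{enumerate}
\end{thm}

Hence no moduli stack whose objects over smooth curves are the stable families of g-pairs satisfies the existence part of the valuative criterion of properness. Part (2) shows that the problem remains if g-pairs are replaced by limits of lc pairs, in the spirit of the potential pairs of \cite{CP16}. Birkar and Hacon \cite{BH22} found other pathologies of g-pairs in families, concerning boundedness and descent.

\smallskip

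The next results explain when stable reduction does hold. Let $t$ be a local parameter at $0$, let $K:=\Cc((t))$, and let $M$ be a nef $\Qq$-line bundle on a projective $K$-scheme. A \emph{nef model} of $M$ is a nef extension to a projective model over $\Cc[[t]]$. To each closed chain of curves on which $M$ has degree zero we attach a rational number, its \emph{monodromy} (Definition \ref{defn: monodromy}). For a cycle $\Gamma$ of rational curves this is, up to sign, the valuation of $M|_\Gamma\in\operatorname{Pic}^0(\Gamma)=K^*$. We call $M$ \emph{unitary} if all these numbers vanish. Stable families and their closures are defined in Definition \ref{defn: closure}.

\begin{thm}\label{thm: equivalence}
Let $(X^0,B^0,\Mm^0)/C^0$ be a stable family of $\Qq$-g-pairs. The following conditions, each understood after a base change, are equivalent.
\begin{enumerate}
\item The family has a stable closure.
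\item The family has a closure.
\item $\Mm^0_{Y_K}$ has a nef model for some resolution $Y^0\to X^0$ to which $\Mm^0$ descends.
\end{enumerate}
They imply that $\Mm^0_{Y_K}$ is unitary for every such resolution.
\end{thm}

Here $Y_K:=Y^0\times_{C^0}\Spec K$. The implication (3)$\Rightarrow$(1) is a direct application of \cite[Theorem 1.3]{LX23}, so the real problem is to construct nef models. For this we use an analogue of Keel's theorem on semi-ampleness in positive characteristic \cite{Kee99}.

\begin{thm}\label{thm: keel}
Let $M$ be a nef and big $\Qq$-line bundle on a smooth projective $K$-variety, and let $\mathbb E(M)$ be the union of the positive-dimensional subvarieties on which $M$ is not big. Then $M$ has a nef model if and only if $M|_{\mathbb E(M)}$ has one.
\end{thm}

We call a $\Qq$-line bundle \emph{numerically semi-ample} if it is numerically equivalent to a semi-ample one. Closed subsets always carry the reduced structure.

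\begin{thm}\label{thm: criterion}
Let $(X^0,B^0,\Mm^0)/C^0$ be a stable family of $\Qq$-g-pairs, $Y^0\to X^0$ a resolution to which $\Mm^0$ descends, and $M:=\Mm^0_{Y_K}$. Assume that either
\begin{enumerate}
\item $M$ is big and $M|_{\mathbb E(M)}$ is numerically semi-ample, or
\item $M\equiv G$ for a $\Qq$-divisor $G\geq0$, and $M|_{\Supp G}$ is numerically semi-ample.
\end{enumerate}
Then the family has a stable closure after a base change if and only if $M$ is unitary.
\end{thm}

\begin{cor}\label{cor: surfaces}
With the notation of Theorem \ref{thm: criterion}, assume that $M$ is numerically equivalent to an effective $\Qq$-divisor, and that either $\dim Y_K=2$ or $M$ has numerical dimension at most one. Then the family has a stable closure after a base change if and only if $M$ is unitary.
\end{cor}

\begin{rem}
The negative answer is complete, but the positive theory is not. We do not know whether every unitary nef line bundle has a nef model after a base change, even on surfaces. We do not construct a moduli space, and our results have no bearing on the termination of flips.
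\end{rem}

The method has several sources. Nef models are the semipositive model metrics of Zhang \cite{Zha95}, and Theorem \ref{thm: keel} rests on the familiar operation of taking the maximum of two such metrics (cf.\ \cite{GM19}). The estimate behind Theorem \ref{thm: main} is a non-archimedean counterpart of work of Ueda \cite{Ued91} and Koike \cite{Koi17} on neighborhoods of cycles of rational curves with non-unitary normal bundle. The affine structure used to prove it is a variant of the one in \cite{GHK15}. Lesieutre \cite{Les16} used degenerating blow-ups of $\Pp^2$ to exhibit a different pathology of relative asymptotic multiplicities.

\medskip

\noindent\textit{Structure of the paper}. Section \ref{sec: ideas} outlines the argument and gives the examples. Section \ref{sec: prelim} fixes notation and proves a descent lemma for model functions. Section \ref{sec: gluing} defines the monodromy and constructs nef models. Section \ref{sec: spiral} contains the key estimate, Theorem \ref{thm: spiral}. The main theorems are deduced in Section \ref{sec: proofs}.

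\section{Idea of the proof of Theorem \ref{thm: main} and some examples}\label{sec: ideas}

\subsection{Idea of the proof of Theorem \ref{thm: main}}

A line bundle of degree zero on a smooth curve over $K$ has only one nef model metric, up to a constant. On a cycle of curves, the constants have to match at each node, and the monodromy measures the failure of this. Base changes multiply the monodromy by a positive number and blow-ups preserve it. This already prevents the given nef part from extending.

To exclude approximations we have to measure how singular they are. We take a surface whose anti-canonical divisor $D$ is a nef triangle of rational curves with non-zero monodromy. The monomial valuations close to $D$ form an affine surface. Consider a straight line in it along which a local equation of $D$ has constant order. Because of the monodromy, the line does not close up: each turn around the triangle increases the order of $D$ by a fixed amount. The length of a turn is proportional to this order. So after length $s$, the order of $D$ is about $\sqrt s$.

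Along this line, the asymptotic order of $D$ minus the order of $D$ is a concave function of $s$. It is bounded below by a constant times $-\sqrt s$, so it cannot decrease. Thus all effective approximations of $2D$ are as singular as $2D$ itself along the line, up to a constant, and $2D$ is not log canonical.

\subsection{Examples}

\begin{ex}\label{ex: triangle}
Fix $r\geq3$. Choose $r$ distinct $K$-points on each side of the coordinate triangle in $\Pp^2_K$, away from the vertices:
$$\{x=0,\ z=a_jy\},\qquad\{y=0,\ x=b_jz\},\qquad\{z=0,\ y=c_jx\},\qquad 1\leq j\leq r.$$
Let $S$ be the blow-up of these points, $E$ the sum of the exceptional curves, $\ell$ the pullback of a line, and $D=D_1+D_2+D_3\sim-K_S$ the strict transform of the triangle. Put
$$M_r:=r\ell-E\sim(r-3)\ell+D.$$
Then $M_r\cdot D_i=0$ for all $i$, so $M_r$ is nef, and $M_r^2=r(r-3)$. The forms
$$\prod_j(z-a_jy),\qquad\prod_j(x-b_jz),\qquad\prod_j(y-c_jx)$$
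trivialize $M_r$ on the three components of $D$. Comparing them at the vertices, we see that the monodromy of $M_r$ along $D$ is $\pm\ord\prod_ja_jb_jc_j$.

From now on we take $a_r=t$, and let all other $a_j,b_j,c_j$ be equal to $j$. Then $M_r$ is not unitary. The construction gives a smooth family $X^0\to C^0$, where $C=\mathbb A^1\setminus\{1,\dots,r-1\}$, and $M_r$ is nef on every fiber.
\end{ex}

\begin{ex}[The family in Theorem \ref{thm: main}]\label{ex: main}
Take $r=3$, so that $M_3\sim D$ and $D_i^2=-2$. Let $H$ be a general very ample divisor on $X^0$, and shrink $C$ around $0$ so that $H+D$ has simple normal crossings over $C^0$. Put $B^0:=\frac12H$ and $M^0:=2D$, and let $\Mm^0$ be the b-divisor determined by $M^0$. All fibers are generalized klt, and $K_{X^0}+B^0+M^0\sim_{\Qq,C^0}\frac12H+D$ is ample$/C^0$.

The proof of Theorem \ref{thm: main} works for $M^0=mD$ with any rational $m>1$. For part (2) this range is optimal. If $0\leq m\leq1$, then $(X^0,B^0+mD)$ is an lc pair, so it has an lc closure \cite{HX13}.
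\end{ex}

\begin{ex}[Variants]
For $r=4$ the divisor $M_r$ is big. It is a version of \cite[Example 2.2]{LX23} in which the non-torsion parameter tends to zero. After adding a sufficiently ample boundary we get a stable family with big nef part, which has no closure by Theorem \ref{thm: equivalence}.

Taking products with a fixed canonically polarized manifold, we get stable families without closures in every relative dimension at least two.

In contrast, suppose that the nine points of Example \ref{ex: main} are chosen on a smooth cubic over $K$, so that the normal bundle of its strict transform $D$ is not torsion. Then $D$ is the only curve of $D$-degree zero, so $D$ is unitary. By Corollary \ref{cor: surfaces} stable reduction holds, however badly the cubic degenerates.
\end{ex}

\section{Preliminaries}\label{sec: prelim}

We follow \cite{KM98} for pairs and \cite{HL21,LX23} for g-pairs. In particular, the nef part of a g-pair $(X,B,\Mm)/U$ descends to a birational model of $X$ on which it is nef$/U$.

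\subsection{Closures and asymptotic orders}

\begin{defn}\label{defn: closure}
A \emph{stable family of $\Qq$-g-pairs} over $C^0$ is a glc $\Qq$-g-pair $(X^0,B^0,\Mm^0)/C^0$ such that $X^0\to C^0$ is a contraction and $K_{X^0}+B^0+\Mm^0_{X^0}$ is ample$/C^0$. A \emph{closure} of it is a $\Qq$-g-pair $(X,B,\Mm)/C$ whose restriction over $C^0$ is $(X^0,B^0,\Mm^0)$. The closure is \emph{stable} if $K_X+B+\Mm_X$ is ample$/C$ and $(X,B+X_0,\Mm)$ is glc, where $X_0$ is the fiber over $0$.
\end{defn}

\begin{thm}[{\cite[Theorem 1.3]{LX23}}]\label{thm: LX}
Let $(Y,B,\Mm)/U$ be an NQC glc g-pair and $U^0\subset U$ a non-empty open subset. Suppose that the g-pair has a good minimal model over $U^0$, and that the image of each glc center meets $U^0$. Then it has a good minimal model over $U$.
\end{thm}

Let $Y$ be a smooth variety, projective over $C$, and $A$ an ample$/C$ divisor. Let $v$ be a real valuation of $\Cc(Y)$ with $v(t)=1$ that is centered over $0$. If $v$ is divisorial, $A_Y(v)$ denotes its log discrepancy. For an $\Rr$-divisor $N$ that is pseudo-effective$/C$, put
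$$\sigma_v(N):=\lim_{\epsilon\to0^+}\inf\{v(\Delta)\mid 0\leq\Delta\equiv_CN+\epsilon A\}\in[0,+\infty],$$
where everything is taken over $\Spec\Oo_{C,0}$ (cf.\ \cite[Chapter III]{Nak04}). This does not depend on $A$. If $N$ and $\epsilon$ are rational, we may use $\Qq$-linear equivalence instead. We have $\sigma_v(N+F)\leq\sigma_v(N)+v(F)$ for $F\geq0$.

\subsection{Model metrics}

Let $Z$ be a reduced projective $K$-scheme. The points of its Berkovich space $Z^\an$ are the semivaluations $v$ extending $\ord=\ord_t$. This space is compact and Hausdorff. A \emph{metric} $\varphi$ on a line bundle $M$ assigns to each local generator $e$ a continuous function $v\mapsto\varphi_v(e)$, such that $\varphi_v(fe)=v(f)+\varphi_v(e)$. We use additive notation for line bundles and metrics, and allow rational multiples. The difference of two metrics on $M$ is a continuous function on $Z^\an$.

A \emph{model} of $Z$ is a flat projective $\Cc[[t]]$-scheme with generic fiber $Z$. An extension of $M$ to a $\Qq$-line bundle on a model defines a \emph{model metric}, for which the local generators of the extension have order zero. The metric is \emph{nef} (resp.\ \emph{flat}) if the extension is nef (resp.\ numerically trivial) on the special fiber. These properties depend only on the metric. They are preserved by pullback, and can be checked after a surjective pullback. A \emph{model function} is a function $v\mapsto v(V)$, where $V$ is a vertical $\Qq$-Cartier divisor on a model.

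We use the following known facts.

\begin{enumerate}
\item[(M1)] Model functions form a $\Qq$-vector space that contains $\Qq$, is closed under minima and maxima, and is dense in $C^0(Z^\an)$ \cite{Gub98}, \cite[Section 2]{BFJ16}.
\item[(M2)] Fix an ample line bundle on $Z$. The model functions are the rational multiples of the functions $\min_jv(s_j/e)-\min_jv(s'_j/e)$. Here $(s_j)$ and $(s'_j)$ are finite families of global sections, each generating the same power of the bundle, and $e$ is a local generator \cite[Section 5]{BE21}.
\item[(M3)] A numerically trivial $\Qq$-line bundle on a smooth connected projective $K$-variety has a flat model metric, unique up to a rational constant \cite[Theorem 4.3]{BFJ16}.
\end{enumerate}

Every model function on a closed subset $Z_1\subset Z$ extends to $Z$. Indeed, in (M2) we may replace the sections by powers that lift to $Z$. We then add to both families the sections $t^ce_l$, where the $e_l$ generate the bundle on $Z$. For $c\gg0$ this changes nothing on $Z_1$. Consequently, every model metric on $M|_{Z_1}$ extends to a model metric on $M$.

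\begin{lem}\label{lem: tube}
A model function on $Z$ that vanishes on $Z_1^\an$ vanishes on a neighborhood of $Z_1^\an$.
\end{lem}

\begin{proof}
We may assume that the function is given by a vertical Cartier divisor on a model. Let $I$ be the ideal of the closure of $Z_1$. Cover the model by finitely many affine open sets $\Spec R$ on which the divisor has an equation $f\in R[1/t]^*$. By assumption, $f$ has no poles on the normalization of $R/I$. So there are a monic polynomial $P$ over $R$ and an integer $c$ such that $P(f)\in t^{-c}I$. If $v$ is centered in $\Spec R$ and $v(I)>c$, then $v(P(f))\geq0$, hence $v(f)\geq0$. The same applies to $f^{-1}$. Thus the function vanishes on the open set $\{v(I)>c\}$ for $c\gg0$.
\end{proof}

\begin{lem}\label{lem: descent}
Let $g$ be a continuous function on $Z^\an$. Assume that for every irreducible closed subset $W\subset Z$, the pullback of $g$ to a resolution of $W$ is a model function. Then $g$ is a model function.
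\end{lem}

\begin{proof}
Let $\pi:Y\to Z$ be the disjoint union of such resolutions of the components of $Z$. It is an isomorphism outside a nowhere dense closed subset $Z_1\subset Z$. By induction on the dimension, $g|_{Z_1^\an}$ is a model function. After subtracting an extension of it, we may assume that it is zero. By Lemma \ref{lem: tube} on $Y$ and the properness of $\pi$, the function $g$ vanishes near $Z_1^\an$.

Let $z\notin Z_1^\an$. By (M2) on $Y$, near $z$ the function $g$ is a rational multiple of $\min_jv(f_j)-\min_jv(f_j')$. Here the $f_j,f_j'$ are regular on a Zariski open subset of $Z$ whose analytification contains $z$, and both minima are finite at $z$. Write these functions as quotients of sections of an ample line bundle on $Z$, with a common denominator that does not vanish at $z$. Add the sections $t^ce_l$ to both families of numerators as above. For $c\gg0$ we get a model function on $Z$ that equals $g$ near $z$.

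So each $z\in Z^\an$ has an open neighborhood $U_z$ on which $g$ equals a model function $g_z$. By (M1) there is a model function $\beta_z\geq0$ that vanishes near $z$ and is at least $\sup|g-g_z|$ outside $U_z$. Then $g_z-\beta_z\leq g$, with equality near $z$. By compactness, $g$ is the maximum of finitely many of the functions $g_z-\beta_z$.
\end{proof}

\section{Gluing theory for nef models}\label{sec: gluing}

\subsection{Monodromy}

\begin{defn}\label{defn: monodromy}
Let $M$ be a $\Qq$-line bundle on a projective $K$-scheme $Z$. An \emph{$M$-trivial loop} consists of the following data over a finite extension $K'$ of $K$, indexed by $i\in\Zz/k$:
\begin{itemize}
\item morphisms $\gamma_i:W_i\to Z_{K'}$ from smooth connected projective curves, with $\deg\gamma_i^*M=0$;
\item $K'$-points $p_i,q_i\in W_i$ with $\gamma_i(q_i)=\gamma_{i+1}(p_{i+1})$.
\end{itemize}
Choose a flat model metric $\varphi_i$ on each $\gamma_i^*M$, and a generator $e_i$ of the fiber of $M$ at $\gamma_i(q_i)$. The \emph{monodromy} of the loop is
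$$\sum_{i\in\Zz/k}\big(\varphi_{i,q_i}(e_i)-\varphi_{i+1,p_{i+1}}(e_i)\big)\in\Qq.$$
By (M3) it does not depend on the choices. We say that $M$ is \emph{unitary} if every $M$-trivial loop has monodromy zero.
\end{defn}

Being unitary is unaffected by finite extensions of $K$. If $\gamma_i^*M$ has a nowhere vanishing section, we may take for $\varphi_i$ the metric for which this section has order zero. This justifies the computation in Example \ref{ex: triangle}.

\begin{lem}\label{lem: unitary}
\begin{enumerate}
\item If $M$ has a nef model, then $M$ is unitary.
\item Let $\pi:Y'\to Y$ be a birational morphism of smooth projective $K$-varieties and $M$ a $\Qq$-line bundle on $Y$. If $\pi^*M$ is unitary, then so is $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A nef model of a line bundle of degree zero on a curve is flat. So we may take for $\varphi_i$ the pullback of the given nef metric, and then each term in the sum is zero.

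(2) Given a loop in $Y$, extend the field and cover each $W_i$ by a curve that maps to $Y'$. Lift the marked points. The fibers of $\pi$ are connected, so we can join consecutive end points by chains of curves in fibers of $\pi$. On these chains $\pi^*M$ is constant, and constant metrics are flat. The resulting loop in $Y'$ has the same monodromy as the given one.
\end{proof}

\subsection{A Keel-type lemma}

\begin{lem}\label{lem: keel}
Let $Y$ be a reduced projective $K$-scheme and $Z\subset Y$ a closed subset. Let $\varphi$ and $\alpha$ be model metrics on $\Qq$-line bundles $M$ and $A$, such that $\alpha$ and $\varphi|_Z$ are nef. Let $s_1,\dots,s_r$ be sections of a line bundle $k(M-A)$, $k>0$, whose common zeros lie in $Z$. Put
$$\theta(v):=\frac1k\min_j\,(k\varphi-k\alpha)_v(s_j).$$
Then $\varphi-\min\{\theta,c\}$ is a nef model metric on $M$ for every sufficiently large integer $c$.
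\end{lem}

\begin{proof}
After taking multiples of the bundles and powers of the sections, we may assume that $k=1$, and that $\varphi$ and $\alpha$ come from line bundles $\mathcal M$ and $\mathcal A$ on one model $\mathcal Y$. Multiplying the $s_j$ by a power of $t$ only shifts $\theta$, so we may assume that they are sections of $\mathcal M-\mathcal A$. Let $\mathfrak b$ be their base ideal and $\mathcal Z$ the closure of $Z$. Outside $\mathcal Z$, the zeros of $\mathfrak b$ lie in the special fiber. Hence $t^c\in\mathfrak b$ on $\mathcal Y\setminus\mathcal Z$ for $c\gg0$.

Let $\pi:\mathcal Y'\to\mathcal Y$ be the blow-up of $\mathfrak b+(t^c)$, and let $\Oo(-E)$ be the inverse image of this ideal. Then $E$ is vertical, and the metric in the statement comes from $\mathcal M':=\pi^*\mathcal M-E$. Let $\Gamma$ be a curve in the special fiber of $\mathcal Y'$.

Suppose that some $s_j$ generates $\Oo(-E)$ at the generic point of $\Gamma$. Then it gives a section of $\mathcal M'-\pi^*\mathcal A$ that is non-zero on $\Gamma$, so $\mathcal M'\cdot\Gamma\geq\pi^*\mathcal A\cdot\Gamma\geq0$.

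Otherwise $\pi(\Gamma)\subset\mathcal Z$, and $t^c$ generates $\Oo(-E)$ at the generic point of $\Gamma$. The first fact gives $\pi^*\mathcal M\cdot\Gamma\geq0$, and the second gives $-E\cdot\Gamma\geq0$.
\end{proof}

\subsection{Numerically semi-ample line bundles}

\begin{prop}\label{prop: gluing}
Let $M$ be a numerically semi-ample and unitary $\Qq$-line bundle on a reduced projective $K$-scheme $Z$. Then $M$ has a nef model after a finite extension of $K$.
\end{prop}

\begin{proof}
Write $M=N+f^*H$, where $N\equiv0$, $f:Z\to T$ is a surjection onto a reduced projective scheme, and $H$ is ample. We use induction on $\dim T$, starting with $T=\emptyset$.

Let $Y=\coprod Y_i\to Z$ be the disjoint union of resolutions of the components of $Z$. After extending $K$, we may assume that the components of $T$, $Y$ and $Y\times_ZY$ are geometrically irreducible. Call a component of $Y$ or of $Y\times_ZY$ \emph{dominant} if its image is a component of $T$. Let $T_1\subset T$ be a nowhere dense closed subset that contains the images of all other components, and put $Z_1:=f^{-1}(T_1)$.

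\medskip

\noindent\textbf{Step 1}. We glue flat metrics on $N$ over $Z\setminus Z_1$.

\smallskip

Form a graph whose vertices are the dominant $Y_i$, and whose edges from $Y_i$ to $Y_j$ are the dominant components $E$ of $Y_i\times_ZY_j$. Choose flat model metrics $\alpha_i$ on $N|_{Y_i}$. By (M3) applied to a resolution of $E$, the pullbacks of $\alpha_i$ and $\alpha_j$ to $E$ differ by a constant $c_E\in\Qq$.

We claim that $\sum c_E=0$ along every closed path. All vertices and edges of the path dominate the same component of $T$. Fix a geometric closed point $\tau$ of that component. An edge $E$ starting at $Y_i$ surjects onto the Stein factorization of $Y_i\to T$, so its image meets every connected component of the fiber $(Y_i)_\tau$. We can therefore follow the path repeatedly inside the fibers over $\tau$. These have finitely many connected components, so one of them recurs after some number $k>0$ of full rounds. Any two points of a connected component are joined by a chain of curves. We obtain a loop in $f^{-1}(\tau)$. As $f^*H$ is constant there, the loop is $M$-trivial and its monodromy is $k\sum c_E$. Since $M$ is unitary, the claim follows.

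After adding rational constants to the $\alpha_i$, we may thus assume that all $c_E$ are zero. Two points of $Y^\an$ with the same image in $Z^\an$ come from a point of $(Y\times_ZY)^\an$, and $Y^\an\to Z^\an$ is proper and surjective. Hence the $\alpha_i$ descend to a continuous metric $\alpha$ on $N$ over $(Z\setminus Z_1)^\an$. Its difference with any model metric on $N$ is bounded, as this holds on each $Y_i$.

Let $W\not\subset Z_1$ be an irreducible closed subset of $Z$ and $\widetilde W$ a resolution. Then $\widetilde W$ is dominated by a smooth connected projective variety that maps over $Z$ to a dominant $Y_i$. By (M3), the pullback of $\alpha$ to $\widetilde W$ is the restriction of a flat model metric.

\medskip

\noindent\textbf{Step 2}. We combine $\alpha$ with a nef metric on $Z_1$.

\smallskip

By induction, after extending $K$ there is a nef model metric on $M|_{Z_1}$. Extend it to a model metric $\varphi$ on $M$. Choose sections $s_j$ of a multiple $kH$ whose common zero set is $T_1$. Their pullbacks are sections of $k(M-N)$. On $(Z\setminus Z_1)^\an$ put
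$$\theta(v):=\frac1k\min_j\,(k\varphi-k\alpha)_v(f^*s_j).$$
By the boundedness in Step 1, $\theta$ tends to $+\infty$ near $Z_1^\an$. So for an integer $c$, the function $g:=\min\{\theta,c\}$ extends continuously to $Z^\an$, with value $c$ on $Z_1^\an$.

The pullback of $g$ to a resolution of an irreducible closed subset $W$ is a model function. It is constant if $W\subset Z_1$, and otherwise we use the last assertion of Step 1. By Lemma \ref{lem: descent}, $\varphi-g$ is a model metric on $M$.

It remains to check nefness on each $Y_i$. If $Y_i$ maps into $Z_1$, the metric is the pullback of $\varphi|_{Z_1}-c$, which is nef. Otherwise it is nef for $c\gg0$ by Lemma \ref{lem: keel}, applied to $\alpha_i$ and the inverse image of $Z_1$.
\end{proof}

\section{From monodromy to singularities}\label{sec: spiral}

In this section $X^0\to C^0$ is the family of Example \ref{ex: main} after an arbitrary base change. We again write $t$ for a local parameter at $0$, and $S$ for the fiber over $K=\Cc((t))$. The monodromy of $\Oo_S(D)$ along $D$ is still non-zero. Let $Y$ be a smooth variety, projective over $C$, with $Y\times_CC^0=X^0$. Let $\bar D$ be the closure of $D$ in $Y$.

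\begin{thm}\label{thm: spiral}
There are a constant $c$ and divisorial valuations $v_n$ of $\Cc(Y)$, centered over $0$ and with $v_n(t)=1$, such that
$$v_n(\bar D)\to+\infty,\qquad A_Y(v_n)\leq v_n(\bar D)+c,\qquad\sigma_{v_n}(\bar D)\geq v_n(\bar D)-c.$$
\end{thm}

Note that $D$ is nef, so its asymptotic order is zero along every valuation that is trivial on $\Cc(C)$.

\begin{proof}
Indices of the $D_i$ are taken modulo $3$, and $P_i:=D_i\cap D_{i+1}$.

\medskip

\noindent\textbf{Step 1}. We construct a chart of monomial valuations along each $D_i$.

\smallskip

Let $\pi_i:S\to S_i$ contract the $(-2)$-curve $D_i$ to a point $o_i$. The divisors $D$ and $D_i+2D_{i+1}$ have degree zero on $D_i$, so they are pullbacks of Cartier divisors. Hence there is an affine neighborhood $U_i$ of $o_i$ with regular functions $y_i$, $w_i$ and $u_i:=y_i^2/w_i$ whose divisors on $\pi_i^{-1}(U_i)$ are
$$\ddiv(u_i)=2D_{i-1}+D_i,\qquad\ddiv(y_i)=D,\qquad\ddiv(w_i)=D_i+2D_{i+1}.$$
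Their images form a basis of $\mathfrak m_{o_i}/\mathfrak m_{o_i}^2=H^0(D_i,\Oo(-D_i))$. So after shrinking $U_i$, they define an \'etale morphism to the toric surface $\{uw=y^2\}$. Put $\xi_i:=w_i/y_i$. Then $\xi_i,y_i$ are the pullbacks of coordinates on the torus, and $d\log\xi_i\wedge d\log y_i$ generates $\Oo(K_S+D)$ on $\pi_i^{-1}(U_i)$.

An \'etale morphism is an analytic isomorphism near a $K$-point. So for $c_0\gg0$, the compact domain $\{v(u),v(y),v(w)\geq c_0\}$ of the toric surface is identified with a neighborhood of $o_i$ in $U_i^\an$. Let $\Omega_i\subset S^\an$ be its inverse image, which is compact. On this domain each $g\in\Oo(U_i)$ has a convergent expansion $g=\sum_{|p|\leq q}a_{pq}\xi_i^py_i^q$ with $a_{pq}\in K$. For real numbers $x,h$ with $h-|x|\geq c_0$, the formula
\begin{equation}\label{eq: monomial}
v^i_{x,h}(g):=\min_{p,q}\{\ord a_{pq}+px+qh\}
\end{equation}
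defines a valuation $v^i_{x,h}\in\Omega_i$ of $K(S)$. For $g\neq0$, it is a concave function of $(x,h)$.

If the generic fiber of a divisor $F$ on $Y$ does not meet $\Omega_i$, then $v\mapsto v(F)$ is continuous and finite on $\Omega_i$, hence bounded. Since $D_i$ is defined over $\Cc(C)$, we may choose $U_i,y_i,w_i$ over $\Cc(C)$. Applying the observation to $\bar D-\ddiv_Y(y_i)$, we get
\begin{equation}\label{eq: order}
v^i_{x,h}(\bar D)=h+O(1).
\end{equation}

Suppose that $x$ and $h$ are rational. Then $v=v^i_{x,h}$ restricts to a divisorial toric valuation of $\Cc(t,\xi_i,y_i)$, and $\Cc(Y)$ is finite over this field. So $v$ is divisorial on $\Cc(Y)$, and the form $\omega:=d\log t\wedge d\log\xi_i\wedge d\log y_i$ has a simple pole along the corresponding divisor. This means that $A_Y(v)=-v(\ddiv_Y\omega)$. The generic fiber of $\ddiv_Y\omega+\bar D$ does not meet $\Omega_i$, so
\begin{equation}\label{eq: discrepancy}
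A_Y(v^i_{x,h})=v^i_{x,h}(\bar D)+O(1).
\end{equation}

\medskip

\noindent\textbf{Step 2}. We compare consecutive charts.

\smallskip

Both $(u_i,\xi_i)$ and $(\xi_{i+1}^{-1},w_{i+1})$ are local coordinates at $P_i$. In each pair, the first function is an equation of $D_i$ and the second is an equation of $D_{i+1}$. Put
$$e_i:=\ord\big((\xi_{i+1}^{-1}/u_i)(P_i)\big),\qquad\kappa_i:=\ord\big((y_{i+1}/y_i)(P_i)\big).$$
A unit at $P_i$ has constant valuation on a sufficiently small bidisc. So the two coordinate systems define the same small closed bidiscs around $P_i$, with shifted radii, and therefore the same Gauss points.

When $x$ and $h-x$ are large, $v^i_{x,h}$ is the Gauss point with $v(u_i)=h-x$ and $v(\xi_i)=x$. At this point $v(\xi_{i+1})=x-h-e_i$ and $v(y_{i+1})=h+\kappa_i$. Hence there is a constant $c_1$ such that
\begin{equation}\label{eq: transition}
v^i_{x,h}=v^{i+1}_{x-h-e_i,\ h+\kappa_i}\qquad\text{whenever }c_1\leq x\leq h-c_1.
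\end{equation}

The function $y_i^{-1}$ trivializes $\Oo_S(D)$ along $D_i$. Thus $\kappa:=\kappa_1+\kappa_2+\kappa_3$ is the monodromy along $D$ up to sign, and $\kappa\neq0$. Reversing the cyclic order of the $D_i$ changes the sign of $\kappa$, so we may assume that $\kappa>0$.

\medskip

\noindent\textbf{Step 3}. We construct a ray that spirals towards $D$.

\smallskip

Choose $h_0\gg0$ and $s_0=0$, and define for $k\geq0$
$$h_{k+1}:=h_k+\kappa_k,\qquad s_{k+1}:=s_k+h_k+e_k,\qquad I_k:=\big[s_k-\tfrac23h_k,\ s_k+\tfrac23h_k\big].$$
We take $h_0$ to be an integer. If it is large enough, then:
\begin{itemize}
\item $h_k/3\geq c_0$ for all $k$, and the intervals $I_k$ cover $[0,+\infty)$;
\item only consecutive intervals meet, and they meet in an interval of positive length;
\item $c_1\leq s-s_k\leq h_k-c_1$ for $s\in I_k\cap I_{k+1}$.
\end{itemize}
By \eqref{eq: transition}, the formula
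$$v_s:=v^k_{s-s_k,\,h_k}\qquad(s\in I_k)$$
gives a well-defined valuation for each $s\geq0$. Since $\kappa>0$, the sequence $h_k$ grows linearly and $s_k$ grows quadratically. By \eqref{eq: order},
\begin{equation}\label{eq: growth}
v_s(\bar D)\to+\infty\qquad\text{and}\qquad v_s(\bar D)=O(\sqrt s)\qquad\text{as }s\to+\infty.
\end{equation}

\medskip

\noindent\textbf{Step 4}. We show that $\psi(s):=\sigma_{v_s}(\bar D)-v_s(\bar D)$ is concave, and conclude.

\smallskip

Fix an effective ample$/C$ divisor $A$ on $Y$. For rational $\epsilon>0$, let $\mathcal F_\epsilon$ be the set of $f\in\Cc(Y)^*\otimes\Qq$ such that $\ddiv(f)+\bar D+\epsilon A\geq0$ over $\Spec\Oo_{C,0}$. Put $\psi_\epsilon(s):=\inf_{f\in\mathcal F_\epsilon}v_s(f)$. Then $\psi=\lim_{\epsilon\to0}\psi_\epsilon$ pointwise, and
\begin{equation}\label{eq: bounds}
-v_s(\bar D)\leq\psi(s)\leq0.
\end{equation}

Choose $0\neq a_i\in\Oo(U_i)$ such that $\ddiv(a_i)\geq\pi_{i*}(A|_S)$ on $U_i$. As $U_i$ is normal, for each $f\in\mathcal F_\epsilon$ some positive power of $fy_ia_i^\epsilon$ is regular on $U_i$. By \eqref{eq: monomial}, the function
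$$s\mapsto v_s(f)+h_k+\epsilon v_s(a_k)$$
is concave on $I_k$. An infimum of concave functions is concave, so $\psi_\epsilon(s)+\epsilon v_s(a_k)$ is concave on $I_k$. Letting $\epsilon\to0$, we see that $\psi$ is concave on each $I_k\cap[0,+\infty)$. Consecutive intervals overlap, so $\psi$ is concave on $[0,+\infty)$.

If $\psi(s')<\psi(0)$ for some $s'>0$, then by concavity $\psi$ decreases at least linearly beyond $s'$. This contradicts \eqref{eq: growth} and \eqref{eq: bounds}. Hence
$$\sigma_{v_s}(\bar D)\geq v_s(\bar D)+\psi(0)\qquad\text{for all }s\geq0.$$
Together with \eqref{eq: discrepancy} and \eqref{eq: growth}, this shows that the valuations $v_n$, for integers $n\geq0$, have the required properties.
\end{proof}

\section{Proof of the main theorems}\label{sec: proofs}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We use the family of Example \ref{ex: main}. Fix a base change and a variety $X$ as in the statement. Let $g:Y\to X$ be a projective resolution that is an isomorphism over $C^0$, and let $Y_0$ be its fiber over $0$. All valuations $v$ below are divisorial, centered over $0$, and satisfy $v(Y_0)=1$.

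We first show that there are no $\Rr$-divisor $N$ on $Y$ and constant $c$ such that $N\equiv2D$ on the generic fiber and
\begin{equation}\label{eq: impossible}
\sigma_v(N)\leq A_Y(v)+c\qquad\text{for all }v.
\end{equation}
Suppose that there are. The generic fiber is rational, so $N\sim_\Rr2\bar D+V$ near $Y_0$, with $V$ supported on $Y_0$. Choose $c'$ with $-c'Y_0\leq V\leq c'Y_0$. Then $2\bar D\equiv_CN+(c'Y_0-V)$, and hence
$$2\sigma_v(\bar D)\leq\sigma_v(N)+2c'\leq A_Y(v)+c+2c'.$$
For the valuations of Theorem \ref{thm: spiral} this gives $2v_n(\bar D)\leq v_n(\bar D)+O(1)$, which is absurd.

(1) Suppose that $(X,B,\Mm)/C$ is such a g-pair. Put $N:=\Mm_Y$ and write $K_Y+B_Y+N=g^*(K_X+B+\Mm_X)$. The horizontal part of $B_Y$ is effective, so $B_Y\geq-cY_0$ for some $c$. Let $p:W\to Y$ be a resolution to which $\Mm$ descends. By the negativity lemma, $p^*N=\Mm_W+E$ with $E\geq0$. Since $\Mm_W$ is nef$/C$, we have $\sigma_v(N)\leq v(E)$. The glc condition says that $A_Y(v)-v(B_Y)-v(E)\geq0$. This gives \eqref{eq: impossible}, a contradiction.

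(2) Suppose that such a divisor $\Delta_\epsilon$ exists for a sequence of $\epsilon$ tending to zero. Write $K_Y+\Theta_\epsilon=g^*(K_X+B+\Delta_\epsilon)$, and let $B_Y$ now denote the strict transform of $B$. Fix a Cartier divisor $G\leq K_X$. Then $\Theta_\epsilon\geq g^*G-K_Y$, so the coefficients of $\Theta_\epsilon$ along the components of $Y_0$ are bounded below independently of $\epsilon$. Hence there is a constant $c$ such that
$$0\leq\Theta_\epsilon-B_Y+cY_0\equiv_CN+\epsilon g^*A,\qquad\text{where }N:=g^*L-K_Y-B_Y.$$
The pair $(Y,\Theta_\epsilon)$ is sub-lc, so $v(\Theta_\epsilon-B_Y+cY_0)\leq A_Y(v)+c$. Letting $\epsilon\to0$, we again get \eqref{eq: impossible}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: equivalence}]
Clearly (1) implies (2). Given a closure $(X,B,\Mm)$, let $Y\to X$ be a resolution to which $\Mm$ descends. Then $\Mm_Y$ gives a nef model, so (2) implies (3). The last assertion follows from Lemma \ref{lem: unitary} by passing to a common resolution.

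Assume (3). Fix a projective extension of $Y^0$ over $C$ to which $\Mm^0_{Y^0}$ extends as a $\Qq$-Cartier divisor. Every model over $\Cc[[t]]$ is dominated by the blow-up of this extension along an ideal containing a power of $t$. Such ideals, and the vertical divisors on their blow-ups, are already defined over $\Oo_{C,0}$. So $\Mm^0_{Y^0}$ extends to a $\Qq$-Cartier divisor, on some projective extension, that is nef on the fiber over $0$. It is nef$/C^0$ by assumption, so it defines a nef$/C$ b-divisor $\Mm$ extending $\Mm^0$.

By semistable reduction \cite[Theorem 7.17]{KM98}, after a base change there is a smooth variety $Y$, projective over $C$, with the following properties. The b-divisor $\Mm$ descends to $Y$, and $Y\times_CC^0\to X^0$ is a log resolution. The fiber $Y_0$ is reduced. If $B_Y$ is the sum of the strict transform of $B^0$ and the horizontal exceptional divisors, then $Y_0+\Supp B_Y$ has simple normal crossings.

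Thus $(Y,B_Y+Y_0,\Mm)$ is glc, and no glc center of $(Y,B_Y,\Mm)$ lies in $Y_0$. After shrinking $C$, over $C^0$ the divisor $K_Y+B_Y+\Mm_Y$ is the sum of the pullback of the ample divisor $K_{X^0}+B^0+\Mm^0_{X^0}$ and an effective exceptional divisor. So $(Y,B_Y,\Mm)$ has a good minimal model over $C^0$ \cite[Lemmas 3.9, 3.15]{HL21}. By Theorem \ref{thm: LX}, it has a good minimal model over $C$.

Let $(X,B,\Mm)/C$ be the associated ample model. Its restriction over $C^0$ is the given family. On a common resolution, the pullback of $K_Y+B_Y+\Mm_Y$ is at least the pullback of $K_X+B+\Mm_X$, and the pullbacks of $Y_0$ and $X_0$ agree. Hence $(X,B+X_0,\Mm)$ is glc, and we have a stable closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: keel}]
A nef model restricts to a nef model. Conversely, by Nakamaye's theorem \cite{Nak00}, $\mathbb E(M)$ is the stable base locus of $M-A$ for a sufficiently small ample $\Qq$-line bundle $A$. Being ample, $A$ has a nef model. Extend a nef model metric on $M|_{\mathbb E(M)}$ to a model metric on $M$, and apply Lemma \ref{lem: keel}.
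\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Every finite extension of $K$ is induced by a base change. So by Theorem \ref{thm: equivalence}, it suffices to show that if $M$ is unitary, then it has a nef model after a finite extension of $K$. The restriction of $M$ to any closed subset is unitary.

In case (1), apply Proposition \ref{prop: gluing} to $\mathbb E(M)$, and then Theorem \ref{thm: keel}.

In case (2), Proposition \ref{prop: gluing} gives a nef model metric on $M|_{\Supp G}$, which we extend to a model metric on $M$. The $\Qq$-line bundle $A:=M-G$ is numerically trivial, so it has a flat model metric by (M3). A multiple of $M-A$ has a section that vanishes exactly on $\Supp G$. We conclude by Lemma \ref{lem: keel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: surfaces}]
Write $M\equiv G\geq0$. We check condition (2) of Theorem \ref{thm: criterion}.

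Suppose that $\dim Y_K\leq2$, so that $\Supp G$ has dimension at most one. Contract each connected component of the union of its $M$-trivial curves to a point. The result is a projective scheme of dimension at most one. It carries an ample $\Qq$-line bundle with the same degrees as $M$ on the remaining curves. So $M|_{\Supp G}$ is numerically semi-ample.

Suppose that $d:=\dim Y_K\geq3$ and that $M$ has numerical dimension at most one. For an ample divisor $H$ we have $M\cdot G\cdot H^{d-2}=M^2\cdot H^{d-2}=0$. Since $M$ is nef, it is numerically trivial on each component of $G$.
\end{proof}

\begin{thebibliography}{GHK15}

\bibitem[BH22]{BH22} C. Birkar and C. D. Hacon, \textit{Variations of generalised pairs}, arXiv:2204.10456.

\bibitem[BZ16]{BZ16} C. Birkar and D.-Q. Zhang, \textit{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES \textbf{123} (2016), 283--331.

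\bibitem[BE21]{BE21} S. Boucksom and D. Eriksson, \textit{Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry}, Adv. Math. \textbf{378} (2021).

\bibitem[BFJ16]{BFJ16} S. Boucksom, C. Favre, and M. Jonsson, \textit{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. \textbf{25} (2016), 77--139.

\bibitem[CP16]{CP16} S. R. Choi and J. Park, \textit{Potentially non-klt locus and its applications}, Math. Ann. \textbf{366} (2016), 141--166.

\bibitem[GHK15]{GHK15} M. Gross, P. Hacking, and S. Keel, \textit{Mirror symmetry for log Calabi--Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015), 65--168.

\bibitem[Gub98]{Gub98} W. Gubler, \textit{Local heights of subvarieties over non-archimedean fields}, J. Reine Angew. Math. \textbf{498} (1998), 61--113.

\bibitem[GM19]{GM19} W. Gubler and F. Martin, \textit{On Zhang's semipositive metrics}, Doc. Math. \textbf{24} (2019), 331--372.

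\bibitem[HL21]{HL21} C. D. Hacon and J. Liu, \textit{Existence of flips for generalized lc pairs}, arXiv:2105.13590.

\bibitem[HX13]{HX13} C. D. Hacon and C. Xu, \textit{Existence of log canonical closures}, Invent. Math. \textbf{192} (2013), 161--195.

\bibitem[Kee99]{Kee99} S. Keel, \textit{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[Koi17]{Koi17} T. Koike, \textit{Ueda theory for compact curves with nodes}, Indiana Univ. Math. J. \textbf{66} (2017), 845--876.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Les16]{Les16} J. Lesieutre, \textit{A pathology of asymptotic multiplicity in the relative setting}, Math. Res. Lett. \textbf{23} (2016), 1433--1451.

\bibitem[LX23]{LX23} J. Liu and L. Xie, \textit{Semi-ampleness of NQC generalized log canonical pairs}, Adv. Math. \textbf{427} (2023).

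\bibitem[Nak00]{Nak00} M. Nakamaye, \textit{Stable base loci of linear series}, Math. Ann. \textbf{318} (2000), 837--847.

\bibitem[Nak04]{Nak04} N. Nakayama, \textit{Zariski-decomposition and abundance}, MSJ Memoirs \textbf{14}, Math. Soc. Japan, 2004.

\bibitem[OAI26]{OAI26} OpenAI, \textit{Minimal models and Mori fibre spaces for generalized log canonical $\Qq$-pairs}, preprint (2026), \url{github.com/openai/math}.

\bibitem[Ued91]{Ued91} T. Ueda, \textit{Neighborhood of a rational curve with a node}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 681--693.

\bibitem[Zha95]{Zha95} S. Zhang, \textit{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
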